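# A Sharp Law for the Alignment of Dye with Compression Lines in Fluid Mixing

Claude

*Autonomous unpublished manuscript*

**A dye stirred by a two-dimensional flow settles into thin stripes. Voth, Haller and Gollub [1] measured the compression field of a periodic flow and found that the stripes follow its lines, which mark the unstable manifolds. They suggested that periodicity is not needed. The usual explanation neglects diffusion, however, although diffusion has shaped these patterns for many periods. Here we prove the alignment with diffusion included, for smooth incompressible flows of arbitrary time dependence and for dye of any age. Up to explicit factors, the misalignment angle is at most $1/\sigma$, where $\sigma$ is the local compression. In the chaotic region this law holds until $\sigma$ approaches the square root of the Péclet number $Pe$. At any bounded decay rate, the dissipation-weighted angle to the unstable manifolds there is at most $Pe^{-1/2+\epsilon}$. Solvable flows show that both exponents are optimal.**

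Without diffusion, alignment is kinematic: the flow map turns the scalar gradient toward the most compressed direction [2]. Recent theorems on scalar anisotropy in a smooth random flow also take the diffusivity to be zero [3]. The kinematic argument fails once the stripes reach the diffusive (Batchelor) width, and the recurring patterns called strange eigenmodes [4,5] appear only after that.

With diffusion, there is a formal reduction to one dimension [6,7], which is expected to break down after a time of order $\ln Pe$ [7]. There is also a rigorous averaging theorem for fixed smooth data on a fixed time interval [8]. For Anosov systems, resonant states are regular along unstable manifolds in the sense of distributions, and are stable under small noise [9,10]. But the period map of a flow on the two-torus is never Anosov. We know of no earlier bound on the angle that applies to a diffusing dye in a general flow at late times.

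Our argument compares noisy trajectories by a change of measure, a technique due to Bismut [11] and developed in [12,13]. Ni has applied it to chaotic diffusions [14], and Kifer followed noisy hyperbolic orbits over logarithmic times [15]. Here we transfer the random displacement of one trajectory to its neighbor on the same unstable line. Backward in time, the displacement grows by the same factor by which the neighbors approach each other. The cost of the comparison depends on the product, in which these factors cancel.

The concentration $\theta$ obeys

$$\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta \tag{1}$$

on the plane or on a flat torus, which we lift to the plane. The velocity is divergence-free and piecewise continuous in time. Its spatial derivatives of each order $\ge1$ are bounded. We choose units in which $\|\nabla u\|\le1$ and $\|\nabla^2u\|\le1$, and set $Pe=1/\kappa\ge1$. The dye is bounded, nonconstant and smooth in space. When we integrate it, we subtract its mean on the torus and assume rapid decay on the plane.

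Fix $\delta\in(0,1)$ and an integer $m\ge3/\delta$. The constants $C$ (large) and $c$ (small) depend only on $m$ and on the bounds for derivatives of $u$ up to order $m+1$.

We observe the dye at time $t$ and look back over an interval $T\ge2$. Let $\Psi_s$ be the flow map of the reversed velocity $v(\cdot,s)=-u(\cdot,t-s)$, and put

$$z_s=\Psi_s(x),\qquad J_s=\nabla\Psi_s(x),\qquad R_{sa}=J_sJ_a^{-1},\qquad \sigma_s=\|J_s\|.$$

Then $\sigma=\sigma_T$ is the compression field of [1]. Let $\hat e,\hat n$ be orthonormal Cauchy–Green eigenvectors, with $|J_T\hat e|=1/\sigma$ and $|J_T\hat n|=\sigma$. Thus $\hat e$ is the finite-time unstable direction. The angle $\varphi$ between $\hat e$ and the dye contour satisfies $|\hat e\cdot\nabla\theta|=|\nabla\theta|\sin\varphi$.

Two parameters describe each point. The first, $\rho=\sigma\sqrt\kappa$, is the length to which a segment of Batchelor size is drawn out. The second,

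$$H=\max_{0\le a\le s\le T}\frac{\sigma_a\|R_{sa}\|}{\sigma_s}, \tag{2}$$

measures how far successive compressions fail to multiply. Both can be obtained from particle tracking. We call $x$ *admissible* if

$$\rho\,(HT)^3\le c, \tag{3}$$

and write $G$ for the set of such points. Since $1\le\sigma\le e^T$ and $1\le H\le e^{2T}$, every point of every flow is admissible when $T^3e^{7T}\le c\,Pe^{1/2}$. We show below that $H=e^{o(T)}$ on chaotic trajectories, which therefore remain admissible until $\sigma=Pe^{1/2-o(1)}$.

Diffusion is represented by the noisy backward trajectory

$$dX_s=v(X_s,s)\,ds+\sqrt{2\kappa}\,dW_s,\qquad X_0=x. \tag{4}$$

By Itô's formula, $\theta(x,t)=\mathbb E\,\theta(X_T,t-T)$. The corresponding variance is the dissipation met along the way [16]:

$$V(x)=\operatorname{Var}\theta(X_T,t-T)=2\kappa\int_0^T\mathbb E|\nabla\theta(X_s,t-s)|^2ds. \tag{5}$$

To each admissible point we attach a curved strip $S(x)$, defined in (14). It has length of order $\rho$ along $\hat e$ and width of order $\sqrt\kappa$. Let $U(x)$ be the spatial variance of $\theta(\cdot,t)$ over this strip, and let $\bar V(x)$ be the mean of $V$ over it.

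**Theorem 1.** *At every admissible point,*

$$\kappa\sigma^2|\hat e\cdot\nabla\theta|^2+\kappa|\nabla\theta|^2\le C\min\{V,\;U^{1-\delta}\bar V^{\delta}\}. \tag{6}$$

Where the stripes have Batchelor width, so that $\kappa|\nabla\theta|^2$ is comparable to the right side, this says that $\sin\varphi\le C/\sigma$. The second bound involves the earlier, larger contrast only through the arbitrarily small power $\delta$.

The integrated law needs no assumption on the width of the stripes. Let $\gamma(t)=\kappa\|\nabla\theta\|_2^2/\|\theta\|_2^2$ be the decay rate of $\|\theta\|_2$, and let $\bar\gamma$ be its mean over $[t-T,t]$. For a set $E$, write $\langle f\rangle_E=\int_Ef|\nabla\theta|^2\big/\int|\nabla\theta|^2$, where the denominator extends over the whole domain.

**Theorem 2.** *For every flow and every solution,*

$$\langle\sigma^2\sin^2\varphi\rangle_G\le C\,\frac{\bar\gamma}{\gamma(t)}\,T\,e^{2\delta\bar\gamma T}. \tag{7}$$

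To pass to the unstable manifolds, suppose that $u$ is defined at all earlier times. Let $K$ be a measurable set on which $s^{-1}\ln\sigma_s$ converges uniformly to an exponent $\lambda(x)\ge\lambda_0>0$. For a periodic flow on the torus, Oseledets' and Egorov's theorems give such sets covering all but an arbitrarily small area of the chaotic region $\{\lambda>0\}$. The same holds for almost every realization of a stationary random flow with the stated derivative bounds.

On $K$, the line spanned by $\hat e$ converges to the unstable direction $\hat e^u$. Let $\varphi^u$ be the angle between $\hat e^u$ and the dye contour. Put $\tau=(\ln Pe)/2\lambda_0$, and let $M(t)=\sup\theta-\inf\theta$ be the contrast.

**Theorem 3.** *Fix $\epsilon>0$ and $B\ge1$. Above a threshold value of $Pe$ that does not depend on the dye, the following statements hold.*

*(i) If $M(t-\tau)\le Pe^{B}M(t)$, then at every point of $K$*

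$$|\hat e^u\cdot\nabla\theta|\le Pe^{\epsilon}M(t). \tag{8}$$

*(ii) If $\gamma(t')\le B\min\{1,\gamma(t)\}$ for all $t'\in[t-\tau,t]$, then*

$$\langle\sin^2\varphi^u\rangle_K\le Pe^{-1+\epsilon}. \tag{9}$$

The dye may decay much faster than the flow stretches. Part (ii) covers, at every phase, a pattern that recurs after a fixed time $P$ with a bounded mean decay rate $\gamma_0$. Indeed, the energy identities for $\theta$ and $\nabla\theta$, together with $\|\nabla\theta\|_2^2\le\|\theta\|_2\|\Delta\theta\|_2$, give $d\gamma/dt\le2\gamma$. A $P$-periodic $\gamma$ therefore varies by at most a factor $e^{2P}$, and we can take $B=e^{2P}\max\{1,\gamma_0\}$.

We now give the proofs. A $2\times2$ matrix of unit determinant has the same norm as its inverse, and $J_s\hat e=R_{sT}J_T\hat e$. Hence (2) gives, for $a\le s\le T$,

$$\|R_{sa}\|=\|R_{as}\|\le H\sigma_s/\sigma_a,\qquad \sigma_s\le H\sigma,\qquad |J_s\hat e|\le H/\sigma_s. \tag{10}$$

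We suppress the time argument of $v$ and write $A_s=\nabla v(z_s)$.

The first step is to construct the strip. Let $z_s+y_s(r)$ be the trajectory of $v$ that ends at $z_T+rJ_T\hat e$. The curve $x+y_0(r)$ is tangent to $\hat e$ at $x$, and is a material line that was straight at time $t-T$. Variation of constants gives

$$y_s=rJ_s\hat e-\int_s^TR_{sa}\,[v(z_a+y_a)-v(z_a)-A_ay_a]\,da. \tag{11}$$

The bracket has size at most $|y_a|^2/2$. Let $|r|\le1/(4H^2T)$. If $\sigma_a|y_a|\le2H|r|$ on $[s,T]$, then (10) and (11) give $\sigma_s|y_s|\le H|r|+2H^3Tr^2\le\frac32H|r|$. By continuity, starting from $s=T$,

$$|y_s|\le2H|r|/\sigma_s\qquad(0\le s\le T). \tag{12}$$

Now let $x$ be admissible and $|r|\le\rho$. We claim that $b_j=\max_s\sigma_s|\partial_r^jy_s|$ satisfies $b_j\le CH(H^2T)^{j-1}$ for $1\le j\le m$. Differentiate (11) $j$ times. The integral term containing $\partial_r^jy_a$ has coefficient $\nabla v(z_a+y_a)-A_a$, so it contributes at most $2\rho H^2Tb_j\le b_j/2$ to $b_j$. This gives $b_1\le2H$.

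For $j\ge2$, each remaining term contains $k\ge2$ lower derivatives whose orders sum to $j$. By induction its size is at most

$$CH^k(H^2T)^{j-k}\sigma_a^{-k}\le CH^2(H^2T)^{j-2}\sigma_a^{-2}.$$

Since $\sigma_s\int_s^T\|R_{sa}\|\sigma_a^{-2}da\le HT$, the claim follows.

On $[T-1,T]$ we also have $|\partial_r^jy_s|\le C\sigma^{-j}$, because flow maps over unit time have bounded derivatives and $|J_T\hat e|=1/\sigma$. In the scaled variable $\alpha_1=r/\rho$, these estimates and (3) give, for $1\le j\le m$,

$$|\partial_{\alpha_1}^jy_s|\le C\rho H/\sigma_s\ \ \text{on }[0,T],\qquad|\partial_{\alpha_1}^jy_s|\le C\sqrt\kappa\ \ \text{on }[T-1,T]. \tag{13}$$

The strip $S(x)$ is the image of the square $Q=[-1,1]^2$ under

$$\Gamma(\alpha)=x+y_0(\rho\alpha_1)+\sqrt\kappa\,\alpha_2\hat n. \tag{14}$$

We have $|\partial_ry_0-\hat e|\le C\rho H^3T\le1/2$. Thus $\Gamma$ is injective, and its Jacobian has magnitude between $\frac12\rho\sqrt\kappa$ and $\frac32\rho\sqrt\kappa$.

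The second step controls the random displacement. Fix $\alpha^0\in Q$, put $r_0=\rho\alpha_1^0$, and start (4) from $\Gamma(\alpha^0)$. Then $Y_s=X_s-z_s-y_s(r_0)$ obeys

$$Y_s=J_sY_0+\sqrt{2\kappa}\int_0^sR_{sa}\,dW_a+\int_0^sR_{sa}N_a\,da, \tag{15}$$

where $|Y_0|\le\sqrt\kappa$ and $|N_a|\le(|y_a|+|Y_a|)|Y_a|$.

Put $\Lambda=4\sqrt m$. Suppose that the first two terms of (15) together have size at most $b\sigma_s$ for all $s$, where $0<b\le4\Lambda\sqrt\kappa HT^2$. As long as $|Y_a|\le2b\sigma_a$, we have $|y_a|+|Y_a|\le10\Lambda\rho H^2T^2$. The last term of (15) is then at most $20\Lambda\rho(HT)^3b\sigma_s\le b\sigma_s/2$. By continuity, $|Y_s|\le2b\sigma_s$ on all of $[0,T]$.

Let $W^*=\max_{s\le T}|W_s|$. Integration by parts gives

$$\Big|\int_0^sR_{sa}\,dW_a\Big|=\Big|W_s+\int_0^sR_{sa}A_aW_a\,da\Big|\le2HT\sigma_sW^*.$$

When $W^*\le\Lambda T$, the preceding argument therefore applies with $b=4\Lambda\sqrt\kappa HT^2$. The complementary event has probability at most $4e^{-\Lambda^2T/4}=4e^{-4mT}$. On it we use Grönwall's bound $|Y_s|\le e^T\sqrt\kappa\,(1+\sqrt2W^*)$. By Cauchy–Schwarz, this event contributes at most $C(\kappa T)^m$ to $\mathbb E\max_s|Y_s|^{2m}$. Hence

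$$\Big\|\max_{s\le T}|Y_s|/\sigma_s\Big\|_{L^{2m}}\le C\sqrt\kappa\,HT^2. \tag{16}$$

The third step compares different starting points. For $\alpha$ near $\alpha^0$, put $r=\rho\alpha_1$ and define the deterministic shifts

$$F_s=\max(0,1-s)\sqrt\kappa\,(\alpha_2-\alpha_2^0)\hat n,\qquad D_s=\min(1,T-s)\,[y_s(r)-y_s(r_0)]+F_s.$$

The path $X+D$ starts at $\Gamma(\alpha)$ and ends at $X_T$. It solves (4) with $dW$ replaced by $dW+h\,ds$, where

$$\sqrt{2\kappa}\,h=\dot D+v(X)-v(X+D).$$

The process $h$ is adapted and vanishes at $\alpha=\alpha^0$. Both $h$ and its $\alpha$-derivatives have deterministic bounds. For $g(\alpha)=\theta(\Gamma(\alpha),t)$, Girsanov's theorem therefore gives

$$g(\alpha)=\mathbb E[Z\,\theta(X_T,t-T)],\qquad Z=\exp\Big(-\int_0^Th\cdot dW-\tfrac12\int_0^T|h|^2ds\Big), \tag{17}$$

and we may differentiate under the expectation. Only $Z$ depends on $\alpha$.

We estimate $\partial^\beta h$ at $\alpha^0$ for $1\le|\beta|\le m$. On $[T-1,T]$, (13) makes these derivatives of $D$ and $\dot D$ of order $\sqrt\kappa$, so $|\partial^\beta h|\le C$. On $[0,T-1]$, up to a term independent of $\alpha$,

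$$\sqrt{2\kappa}\,h=\dot F+v(z+y(r))-v(z+y(r)+Y+F). \tag{18}$$

A derivative involving $\alpha_2$ vanishes for $s>1$. For $s<1$, each of its terms contains a factor $\partial_{\alpha_2}F$ or $\partial_{\alpha_2}\dot F$, so again $|\partial^\beta h|\le C$.

A pure $\alpha_1$-derivative of (18) is a sum of terms

$$[\nabla^kv(z+y)-\nabla^kv(z+y+Y)]\,(\partial_{\alpha_1}^{j_1}y,\dots,\partial_{\alpha_1}^{j_k}y),\qquad k\ge1.$$

By (13), each has size at most $C\rho H|Y_s|/\sigma_s$. This is the cancellation described at the outset. Using (16) and (3), we obtain in all cases

$$\Big\|\Big(\int_0^T|\partial^\beta h|^2ds\Big)^{1/2}\Big\|_{L^{2m}}\le C+C\rho H^2T^{5/2}\le C.$$

At $\alpha^0$, the derivative $\partial^\beta Z$ is a fixed polynomial in the integrals $\int\partial^{\beta'}h\cdot dW$ and $\int\partial^{\beta'}h\cdot\partial^{\beta''}h\,ds$. Each monomial contains at most $m$ derivatives of $h$ as factors. The Hölder and Burkholder–Davis–Gundy inequalities give $\|\partial^\beta Z\|_{L^2}\le C$. Also $\mathbb E\,\partial^\beta Z=0$, because $\mathbb EZ=1$ for every $\alpha$. Cauchy–Schwarz in (17) now yields

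$$|\partial^\beta g(\alpha^0)|^2\le C\,V(\Gamma(\alpha^0)),\qquad1\le|\beta|\le m. \tag{19}$$

The first derivatives of $g$ at the origin are $\rho\,\hat e\cdot\nabla\theta$ and $\sqrt\kappa\,\hat n\cdot\nabla\theta$. So (19) gives the first bound in (6).

For the second bound, let $\tilde g$ be $g$ minus its mean over $Q$. The Jacobian estimate gives $\|\tilde g\|_{L^2(Q)}^2\le CU$. Together with (19) and Poincaré's inequality, it also gives $\|\tilde g\|^2_{W^{m,2}(Q)}\le C\bar V$. By Sobolev embedding and interpolation, since $3/m\le\delta$,

$$|\nabla g(0)|\le C\|\tilde g\|_{W^{3,2}}\le C\|\tilde g\|_{L^2}^{1-\delta}\|\tilde g\|_{W^{m,2}}^{\delta}.$$

This proves Theorem 1.

To integrate (6), we must limit the overlap of the strips. We first record a perturbation estimate. Suppose that $d\tilde J_s/ds=\tilde A_s\tilde J_s$ with $\tilde J_0=I$, that $\|\tilde A_s-A_s\|\le\ell$, and that $HT\ell\le1/8$. Variation of constants shows that $w=\max_s\|\tilde J_s-J_s\|/\sigma_s$ obeys $w\le HT\ell(1+w)$. Thus

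$$\|\tilde J_s-J_s\|\le2HT\ell\,\sigma_s\le\sigma_s/4. \tag{20}$$

For $x'\in S(x)$, apply the argument after (15) with $W=0$ and $b=\sqrt\kappa$. It gives

$$|\Psi_s(x')-\Psi_s(x)|\le4H\rho\ \text{ for all }s\le T,\qquad|\Psi_s(x')-\Psi_s(x)|\le3\rho\ \text{ for }s=0,T. \tag{21}$$

By (20), $\sigma(x')/\sigma(x)$ lies between $3/4$ and $5/4$.

Fix $x'$, and let $E=\{x\in G:x'\in S(x)\}$. If $E$ is nonempty, choose $x_0\in E$, with parameters $\rho_0$ and $H_0$. Every $x\in E$ has $\rho_0/2\le\rho\le2\rho_0$. By (21), its trajectory stays within $4H\rho+4H_0\rho_0$ of that of $x_0$. Admissibility of both points gives

$$H_0T(4H\rho+4H_0\rho_0)\le4T\rho\max(H^2,H_0^2)+4c\le12c\le1/8.$$

The separation of two trajectories starting in $E$ solves a linear equation whose matrix is the mean of $\nabla v$ over the segment joining them. Estimate (20), based at $x_0$, therefore applies to it.

If the initial separation is parallel to $\hat n(x_0)$, it grows by at least $\frac34\sigma(x_0)$. By (21) its final size is at most $12\rho_0$, so its initial size is at most $16\sqrt\kappa$. Since $E$ lies within $6\rho_0$ of $x'$, Fubini's theorem gives $|E|\le192\rho_0\sqrt\kappa$. Each strip in question has area at least $\rho_0\sqrt\kappa$. Exchanging the order of integration, we conclude that for $f\ge0$

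$$\int_G\frac1{|S(x)|}\int_{S(x)}f\,dx'\,dx\le192\int f. \tag{22}$$

On the torus the same inequality follows by periodic unfolding.

The noisy flow preserves area for each Brownian path. With $q=\bar\gamma T$, it follows that

$$\int V=\|\theta(t-T)\|_2^2-\|\theta(t)\|_2^2=(e^{2q}-1)\|\theta(t)\|_2^2.$$

Moreover, $U$ is at most the mean of $\theta^2$ over the strip. Integrating (6), and using Hölder's inequality and (22), we find

$$\kappa\int_G\sigma^2|\hat e\cdot\nabla\theta|^2\le C\min\{e^{2q}-1,\,(e^{2q}-1)^\delta\}\,\|\theta(t)\|_2^2.$$

The minimum is at most $7qe^{2\delta q}$, as one sees by treating $q\le1$ and $q\ge1$ separately. Division by $\kappa\|\nabla\theta\|_2^2=\gamma(t)\|\theta\|_2^2$ proves Theorem 2.

For Theorem 3 we need to control $H$ on $K$, which we do by a standard argument from the proof of Oseledets' theorem [17]. Fix a small $\nu>0$. With constants $C'$ depending on $K$ and $\nu$, we have $e^{(\lambda-\nu)s}/C'\le\sigma_s\le C'e^{(\lambda+\nu)s}$.

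Let $\hat e_s$ denote $\hat e$ for the interval $s$. For $a\le s\le a+1$ we have $|J_a\hat e_s|\le C/\sigma_a$, so the angle between the lines of $\hat e_a$ and $\hat e_s$ is at most $C/\sigma_a^2$. Summing over unit steps gives a limit $\hat e^u$, with

$$\angle(\hat e_a,\hat e^u)\le C'e^{-2(\lambda-\nu)a},\qquad|J_a\hat e^u|\le C'e^{-(\lambda-3\nu)a}.$$

Let $\hat n^u$ complete a positively oriented orthonormal basis. For any vector $\xi$,

$$J_a^{-1}\xi=\det(\xi,J_a\hat n^u)\,\hat e^u+\det(J_a\hat e^u,\xi)\,\hat n^u.$$

Hence, for $a\le s$,

$$\|R_{sa}\|\le\sigma_a|J_s\hat e^u|+\sigma_s|J_a\hat e^u|\le C'e^{\lambda(s-a)+4\nu s}.$$

This gives $H\le C'e^{6\nu T}$. Since $\nu$ is arbitrary, $H=e^{o(T)}$ uniformly on $K$.

Fix $0<\eta\le1/8$. Divide $K$ into finitely many pieces on which $(1-\eta)\lambda_i\le\lambda\le\lambda_i$, with $\lambda_i\ge\lambda_0$. On the $i$th piece choose $T=(\frac12-\eta)(\ln Pe)/\lambda_i\le\tau$. For large $Pe$,

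$$Pe^{1/2-2\eta}\le\sigma\le Pe^{1/2-\eta/2},\qquad HT=Pe^{o(1)},\qquad\angle(\hat e,\hat e^u)\le Pe^{-1/2}.$$

The whole piece is therefore admissible, and $\sin\varphi^u\le\sin\varphi+Pe^{-1/2}$ on it.

We have $U\le M(t)^2$, and the maximum principle gives $\bar V\le M(t-\tau)^2$. Under hypothesis (i), (6) then gives $|\hat e^u\cdot\nabla\theta|\le CPe^{2\eta+\delta B}M(t)$. Under hypothesis (ii), (7) bounds the contribution of each piece to (9) by

$$CB\tau\,Pe^{-1+4\eta+\delta B/\lambda_0}+2Pe^{-1}.$$

Taking $\eta$ and $\delta$ small proves Theorem 3.

These results refer to the direction $\hat e$, whereas the experiment compared dye with lines of the compression field itself. The two are linked by the slow variation of $\sigma$ along $\hat e$, a property noted in [6,18]. In our notation, (12) and (20) with $\ell=2H|r|$ and $r\to0$ give

$$|\hat e\cdot\nabla\ln\sigma|\le4H^2T\qquad\text{wherever }\sigma>1. \tag{23}$$

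On the flank of a compression line of width $d$, meaning that $|\nabla\ln\sigma|\ge1/d$, the contour of $\sigma$ thus makes an angle with $\hat e$ whose sine is at most $4H^2Td$. Sharp compression lines and dye contours follow the same direction.

Two examples show that the exponents cannot be improved. In the pure strain $u=(x_1,-x_2)$ we have $\sigma=e^T$, $H=1$ and $\lambda=1$. For $t\ge0$, equation (1) has the solution

$$\theta=p^{-1/2}\exp\Big(-\frac{x_1^2}{2p}-\frac{x_2^2}{2\kappa}\Big),\qquad p=\kappa(2e^{2t}-1).$$

Its decay rate $\gamma=\frac12+\kappa/2p$ lies between $\frac12$ and $1$. Over the whole plane, $\langle\sin^2\varphi\rangle=\kappa/(p+\kappa)=\frac12e^{-2t}$. Taking $T=t$ gives $\langle\sigma^2\sin^2\varphi\rangle=\frac12$, so the power of $\sigma$ in (7) is optimal. At $t=\frac12\ln Pe$, hypothesis (ii) holds with $B=2$ and $\langle\sin^2\varphi^u\rangle=1/(2Pe)$. The exponent in (9) is therefore optimal as well.

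Stirring for longer does not remove this residual angle. Let the same strain act for all $t\le0$ on the perfectly aligned pattern $\theta=e^{-t}\exp(-x_2^2/2\kappa)$. Then apply the shear $u=(0,\sin x_1)$ until $t=1$. The unstable manifolds at that time are the curves $x_2=\sin x_1+\sqrt\kappa\,\zeta$ with $\zeta$ constant. By (4), $\theta=\mathbb E\exp(-\Xi^2/2)$ on these curves, where

$$\Xi=\zeta+\sqrt2\,W^{(2)}_1-\kappa^{-1/2}\int_0^1\big[\sin(x_1+\sqrt{2\kappa}\,W^{(1)}_s)-\sin x_1\big]\,ds.$$

As $\kappa\to0$, $\Xi$ tends to a Gaussian variable with mean $\zeta$ and variance $2+\frac23\cos^2x_1$. By dominated convergence,

$$\theta\to\mu^{-1/2}e^{-\zeta^2/2\mu},\qquad\mu=3+\tfrac23\cos^2x_1, \tag{24}$$

together with its first derivatives in $x_1$ and $\zeta$.

Both derivatives of the limit are nonzero at $x_1=\pi/4$, $\zeta=1$. There the gradient is of order one along the unstable manifold and of order $Pe^{1/2}$ across it. The angle is thus of order $Pe^{-1/2}$ even after an infinitely long stirring, and the factor $Pe^\epsilon$ in (8) cannot be replaced by one that tends to zero.

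The alignment observed in [1] therefore survives diffusion and requires neither periodicity nor uniform hyperbolicity. Its accuracy improves as the inverse of the compression, down to a limit set by the ratio of the Batchelor width to the scale of the flow.

Several questions remain. We have not treated solid walls or three-dimensional flows. The decay bounds in Theorem 3 are hypotheses, although Theorems 1 and 2 need none, and we have not estimated what share of the total dissipation lies in $K$. Since $\sigma$, $\hat e$ and $H$ all follow from measured flow maps, the dependence of the angle on $\sigma$ could be tested with data of the kind collected in [1].
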